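\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Elusive groups and semiregular elements]{On elusive groups and semiregular elements in valency four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smallest valency of a connected graph with an elusive vertex-transitive group of automorphisms is $5$. More generally, we determine in every valency how small the largest order of a semiregular element can be in an infinite family of vertex-transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Maru\v{s}i\v{c}~\cite{Mar} asked whether every vertex-transitive digraph with at least two vertices has a non-identity semiregular automorphism. The extension of this question to $2$-closed groups became known as the \emph{Polycirculant Conjecture}. Freedman and Lee~\cite{FL} have recently answered both in the negative. The underlying objects are the \emph{elusive} groups: the transitive groups of degree at least $2$ whose only semiregular element is the identity.

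Here we ask at which valency elusive groups first appear. Semiregular automorphisms exist in valency $3$ by~\cite{MS} and in valency $4$ by~\cite{DMMN}. Giudici, Morgan, Poto\v{c}nik and Verret~\cite{GMPV} proved the stronger statement that no group of automorphisms of a connected graph of valency at most $4$ is elusive. Burness and Giudici~\cite{BG} showed that the smallest valency admitting an elusive arc-transitive group is $6$, and they recorded the vertex-transitive case as open. We settle that case.

\begin{thm}\label{thm:1}
The smallest valency of a finite connected graph admitting an elusive vertex-transitive group of automorphisms is $5$.
\end{thm}

The problem has a quantitative form. For a permutation group $G$, let $\so(G)$ be the largest order of a semiregular element of $G$. For $d\ge 3$, set
\begin{equation}\label{eq:mu}
\mu(d):=\liminf_{|V\Gamma|\to\infty}\so(G),
\end{equation}
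where $\Gamma$ ranges over the connected graphs of valency $d$ and $G$ over the vertex-transitive subgroups of $\Aut(\Gamma)$. Define $\nu(d)$ in the same way, using arc-transitive subgroups.

Cameron, Sheehan and Spiga~\cite{CSS} conjectured that $\so(\Aut(\Gamma))$ tends to infinity for cubic vertex-transitive graphs. Spiga~\cite{Sp} confirmed this for arc-transitive graphs, but constructed an infinite family with $\so(\Aut(\Gamma))=6$. Barbieri, Grazian and Spiga~\cite{BGS} then proved that $\so(G)\ge 6$ for all but finitely many cubic vertex-transitive pairs $(\Gamma,G)$. Thus $\mu(3)=6$. Theorem~\ref{thm:1} follows from~\cite{GMPV} and our next result, which gives all the remaining values.

\begin{thm}\label{thm:2}
We have $\mu(4)=2$, and $\mu(d)=1$ for every $d\ge 5$.
\end{thm}

For arc-transitive groups, we determine the valencies in which Spiga's positive result persists.

\begin{thm}\label{thm:3}
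Let $d\ge 3$. If $d$ is prime then $\nu(d)=\infty$, and otherwise $\nu(d)\le 5d$. Moreover $\nu(4)=3$, and this value is attained by the full automorphism groups of infinitely many graphs.
\end{thm}

Our starting point is the normal quotient analysis in~\cite{BGS}. There, $G$ is viewed as an extension of the group of a quotient graph. When the quotient is a cycle, the decisive step is to find an involution reversing an edge: it is semiregular, and this dictates its action on a minimal normal subgroup. We turn this step around. In valencies $4$ and $5$ there is room to choose the extension so that an involution acting freely on the quotient never lifts to an involution. We then arrange that the squares of its lifts fix vertices. For the lower bounds we use Praeger--Xu graphs and the restricted Burnside problem, as in~\cite{BGS,Sp}.

Two further ideas are borrowed. Covering a plane over $\F_3$ by the images of one line underlies the affine elusive groups of degree $12$; see~\cite{FKS,CGJ}. The use of non-split extensions to remove derangements of prime order appears in~\cite{CGJ,CLM}.

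\begin{remark}
Theorems~\ref{thm:1} and~\ref{thm:2} concern vertex-transitive subgroups, as do the results quoted from~\cite{BG,GMPV}. We do not decide whether the \emph{full} automorphism group of a connected graph of valency $5$ can be elusive. For full automorphism groups in valency $4$, our results show that the analogue of~\eqref{eq:mu} is $2$ or $3$, and we do not decide which.
\end{remark}

Table~\ref{table} lists the four infinite families that we construct. No computer calculation is used.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}\hline
Valency & The group $G$ & $\so(G)$ & Section\\\hline
$d\ge5$ & vertex-transitive $\{2,3\}$-group & $1$ & \ref{sec:five}\\
$4$ & vertex-transitive $2$-group & $2$ & \ref{sec:four}\\
$d$ composite & arc-transitive & at most $5d$ & \ref{sec:composite}\\
$4$ & arc-transitive, $G=\Aut(\Gamma)$ & $3$ & \ref{sec:upper}\\\hline
\end{tabular}
\medskip
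\caption{The families for Theorems~\ref{thm:2} and~\ref{thm:3}}\label{table}
\end{table}

\section{Main ingredients}

\subsection{Permutations}
All groups are finite and act on the right. A permutation $g$ is \emph{semiregular} if its cycles have equal length. Equivalently, no element of prime order in $\langle g\rangle$ fixes a point. A group is semiregular if all its elements are. In the action of $G$ on the cosets of $H$, an element fixes a point exactly when it is conjugate to an element of $H$.

\begin{lem}\label{lem:order4}
Let $G$ be a permutation $2$-group that is not semiregular. If every abelian normal subgroup of $G$ is semiregular, then $\so(G)\ge 4$.
\end{lem}
\begin{proof}
Let $A$ be a maximal abelian normal subgroup, so that $\mathbf C_G(A)=A$. As $A$ is semiregular, we may assume that it has exponent $2$. Take an involution $h\in G$ fixing a point. Then $h\notin A$, so $x^h\ne x$ for some $x\in A$. Now $(hx)^2=x^hx$ is an involution of $A$, and hence $hx$ is semiregular of order $4$.
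\end{proof}

\subsection{Graphs}
Graphs are finite and simple. Let $H$ be a core-free subgroup of $G$, and let $D=D^{-1}$ be a union of double cosets of $H$ other than $H$. The \emph{coset graph} $\mathrm{Cos}(G,H,D)$ has the right cosets of $H$ as vertices, and $Hx$ is adjacent to $Hy$ when $yx^{-1}\in D$. The group $G$ acts on it faithfully and vertex-transitively, and arc-transitively when $D$ is one double coset. The graph is connected if and only if $G=\langle H,D\rangle$. A double coset $HaH$ contributes $|H:H\cap H^a|$ to the valency.

Let $G$ be vertex-transitive on a connected graph $\Gamma$. The \emph{local group} is the group induced by a vertex stabilizer $G_\alpha$ on the neighbours of $\alpha$. We use two standard consequences of connectedness. First, every prime dividing $|G_\alpha|$ divides the order of the local group. Second, if $N\unlhd G$ and $N_\alpha$ fixes every neighbour of $\alpha$, then $N$ is semiregular.

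\begin{lem}\label{lem:gen}
Let $\Gamma$ be connected of valency $d$, and let $M\le\Aut(\Gamma)$ have at most two orbits on vertices. Then some subgroup of $M$ generated by at most $2d$ elements has at most two orbits on vertices.
\end{lem}
\begin{proof}
Choose a set $\Delta$ of orbit representatives consisting of one vertex or of two adjacent vertices. For each neighbour $\beta$ of a vertex of $\Delta$, choose $g_\beta\in M$ with $\beta\in\Delta^{g_\beta}$. Let $L$ be generated by these elements. The union of the $L$-images of $\Delta$ is closed under taking neighbours, so it is $V\Gamma$.
\end{proof}

\subsection{Praeger--Xu graphs}
For $r\ge3$ and $1\le s\le r-1$, the graph $\mathrm C(r,s)$ has vertex set $\Z_r\times\F_2^s$. Its edges join $(i;\varepsilon w)$ to $(i+1;w\varepsilon')$, where $w$ is a string of length $s-1$ and $\varepsilon,\varepsilon'\in\F_2$. We need two results from~\cite{PX}.
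\begin{enumerate}
\item If an arc-transitive group of automorphisms of a connected graph of valency $4$ has an abelian normal $2$-subgroup that is not semiregular, then the graph is some $\mathrm C(r,s)$.
\item If $r\ne4$, then $\Aut(\mathrm C(r,s))=C_2^r\rtimes D_{2r}$. The dihedral group permutes the $r$ layers, and the $r$ factors of $C_2^r$, naturally. The product $z$ of the $r$ standard generators of $C_2^r$ complements every string.
\end{enumerate}
The following argument is used in~\cite{BGS} for the split graphs.

\begin{lem}\label{lem:PX}
If $r\ge5$ and $G$ is arc-transitive on $\mathrm C(r,s)$, then $\so(G)\ge r$.
\end{lem}
\begin{proof}
The group $G$ induces $D_{2r}$ on the layers, so some $g\in G$ permutes them in an $r$-cycle. Then $g^r$ lies in $C_2^r$ and commutes with $g$, so $g^r\in\{1,z\}$. Since $z$ fixes no vertex, the cycles of $g$ all have length $r$ or all have length $2r$.
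\end{proof}

\subsection{The restricted Burnside problem}
By the work of Zelmanov~\cite{Z1,Z2}, the reduction in~\cite{HH} and the Classification of Finite Simple Groups, the order of a finite group is bounded in terms of its exponent and its number of generators. The Classification also shows that only finitely many simple groups have all their prime divisors below a given bound.

The next lemma extends the cubic arc-transitive case of~\cite{Sp}. The existence of a non-identity semiregular automorphism for such graphs is due to Giudici and Xu~\cite{GX}.

\begin{lem}\label{lem:RBP}
Let $G$ be vertex-transitive on a connected graph $\Gamma$ of valency $d\ge3$. Suppose that every non-identity normal subgroup of the local group is transitive. If $\so(G)\le m$, then $|V\Gamma|$ is bounded in terms of $d$ and $m$.
\end{lem}
\begin{proof}
Let $N\unlhd G$ be maximal subject to having at least three orbits. If $N_\alpha$ moved a neighbour of $\alpha$, then it would be transitive on the neighbours. The same would hold at every vertex, and $N$ would have at most two orbits. Hence $N$ is semiregular, and its exponent divides $m!$.

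Let $M/N$ be a minimal normal subgroup of $G/N$. It is a direct power of a simple group $T$. An element of prime order greater than $d$ is semiregular, so every prime dividing $|T|$ is at most $\max\{d,m\}$. Therefore $|T|$, and with it the exponent of $M$, is bounded in terms of $d$ and $m$. By the choice of $N$, the group $M$ has at most two orbits. The subgroup given by Lemma~\ref{lem:gen} has bounded order and at most two orbits, so $|V\Gamma|$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

\subsection{$d\ge5$}\label{sec:five}
Let $n\ge4$ be a power of $2$ with $2n+2\ge d$. Let $P=\F_3^2$, and let $Q=\langle x,y\rangle$ be the quaternion subgroup of order $8$ in $\mathrm{SL}(P)$. Its only involution is $-1$, so $Q$ is regular on the non-zero vectors of $P$.

The group $B:=Q\,\mathrm{wr}\,C_2=(Q\times Q)\langle\sigma\rangle$ acts on $P\oplus P$, with $\sigma$ swapping the summands. Hence the $2$-group $B\,\mathrm{wr}\,C_n=B^n\langle\rho\rangle$ acts faithfully on
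\[V:=(P\oplus P)^n.\]
We call the $n$ summands of $V$, and the $n$ factors of $B^n$, \emph{blocks}. They are indexed by $\Z_n$, and $\rho$ takes block $i$ to block $i+1$. Let $E:=\langle-1\rangle^{2n}$, a normal subgroup of $B\,\mathrm{wr}\,C_n$. Set
\[a:=(\sigma,(1,x),1,\ldots,1),\qquad b:=((1,y),1,\ldots,1)\rho,\qquad S:=\langle E,a,b\rangle.\]
Then $a^2\in E$, and $\beta:=b^n$ equals $(1,y)$ in every block. In particular, $b$ has order $2n$ modulo $E$.

Put $a_i:=a^{b^i}$ for $0\le i<n$. This element is a $B$-conjugate of $\sigma$ in block $i$, is $(1,x^{\pm1})$ in block $i+1$, and is trivial elsewhere. The subgroup $\langle E,\beta,a_0,\ldots,a_{n-1}\rangle$ is normalized by $b$ and contains $a$ and $b^n$. Therefore
\begin{equation}\label{eq:base}
S\cap B^n=\langle E,\beta,a_0,\ldots,a_{n-1}\rangle.
\end{equation}

\begin{lem}\label{lem:inv}
Every involution of $S$ lies in $E$.
\end{lem}
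\begin{proof}
Let $g\in S$ be an involution. The map $(q,q')\sigma^\varepsilon\mapsto qq'\langle x\rangle$ is a homomorphism $B\to Q/\langle x\rangle\cong C_2$. It induces a homomorphism $S\to C_2\,\mathrm{wr}\,C_n$ whose kernel contains $E$ and $a$. The image is thus generated by the image of $b$. It is cyclic of order $2n$, and its only involution is the image of $\beta$. Hence $g\in B^n$.

Define homomorphisms $\varepsilon_i,\lambda_i\colon B^n\to\F_2$ as follows. If the component in block $i$ is $(q,q')\sigma^\varepsilon$, then $\varepsilon_i$ takes the value $\varepsilon$, and $\lambda_i$ takes the value $qq'\langle y\rangle\in Q/\langle y\rangle\cong\F_2$. Both $\varepsilon_i$ and $\lambda_{i+1}$ vanish on $E$, on $\beta$ and on $a_j$ for $j\ne i$. Both take the value $1$ on $a_i$. By~\eqref{eq:base},
\begin{equation}\label{eq:link}
\varepsilon_i=\lambda_{i+1}\quad\text{on }S\cap B^n.
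\end{equation}
If $(q,q')^2=1$, then $q,q'\in\langle-1\rangle$. If $((q,q')\sigma)^2=1$, then $qq'=1$. So $\lambda_i(g)=0$ for every $i$, and~\eqref{eq:link} gives $\varepsilon_i(g)=0$ for every $i$. Thus $g$ is an involution of $Q^{2n}$, and it lies in $E$.
\end{proof}

Fix a $1$-dimensional subspace $\ell$ of $P$, and let $U:=(\ell\oplus P)^n$. This subspace is invariant under $E$ and $b$. The subspace $U^a$ differs from $U$ only in block $0$, where it is $P\oplus\ell$. Hence
\begin{equation}\label{eq:three}
|U:U\cap U^a|=3.
\end{equation}

\begin{lem}\label{lem:cover}
We have $\bigcup_{s\in S}U^s=V$ and $\bigcap_{s\in S}U^s=0$.
\end{lem}
\begin{proof}
The commutator $[a,\beta]$ is $(y^{-1},y)$ in block $0$, is $(1,-1)$ in block $1$, and is trivial elsewhere. Since $n\ge4$, the commutator $[a,a_{n-1}]$ is $(x^{\mp1},x^{\pm1})$ in block $0$ and is trivial elsewhere. Recall that $E\le S$, and conjugate by the powers of $b$. We see that, for each $i$ and each $q\in Q$, the group $S$ contains an element that has the form $(q,q')$ in block $i$ and is trivial elsewhere.

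Using these elements, we can move the first component of each block of a given vector into $\ell$, one block at a time. This proves the first equality. The same elements show that a vector in $\bigcap_sU^s$ has zero first component in every block. The intersection is invariant under each $a_i$, so the second components vanish too.
\end{proof}

Now set
\[G:=V\rtimes S,\qquad H:=U\rtimes E.\]
By Lemma~\ref{lem:cover}, the core of $H$ meets $V$ trivially, and so centralizes $V$. As $\mathbf C_G(V)=V$, the core is trivial.

Every element of order $3$ in $G$ lies in $V$, and is conjugate into $U$ by Lemma~\ref{lem:cover}. Every involution is conjugate into the Sylow $2$-subgroup $S$, and hence into $E$ by Lemma~\ref{lem:inv}. Therefore $G$ is elusive on the cosets of $H$.

It remains to build the graph. Choose $I\subseteq\Z_{2n}\setminus\{0\}$ with $I=-I$, $1\in I$ and $|I|=d-3$. This is possible because $2\le d-3\le 2n-1$. For $d=5$ we have $I=\{\pm1\}$. Let
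\[D:=HaH\cup\bigcup_{k\in I}Hb^k,\qquad \Gamma:=\mathrm{Cos}(G,H,D).\]
Since $b$ normalizes $H$ and $a^2\in H$, the set $D$ is an inverse-closed union of double cosets. These double cosets are distinct from one another and from $H$, because their images in $G/VE\cong S/E$ are distinct and non-trivial. We have $H\cap H^a=(U\cap U^a)E$, so $\Gamma$ has valency $3+|I|=d$ by~\eqref{eq:three}.

Finally, $\langle H,D\rangle$ contains $S$ and $U+U^a$. It therefore contains block $0$ of $V$, and so all of $V$. Thus $\Gamma$ is connected. It has at least $|V:U|=3^n$ vertices, and letting $n$ grow gives $\mu(d)=1$.

\subsection{$d=4$}\label{sec:four}
By~\cite{GMPV}, we have $\mu(4)\ge2$. For the opposite inequality, let $n\ge8$ be a power of $2$. Let $(e_j)_{j\in\Z_n}$ be the standard basis of $\F_2^n$, and let $\rho$ be the linear map with $e_j\rho=e_{j+1}$. Define $\Gamma$ on $\F_2^n\times\Z_n\times\F_2$ by
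\[(u,j,\varepsilon)\sim(u,j\pm1,\varepsilon),\qquad (u,j,\varepsilon)\sim(u+e_j,j,\varepsilon')\quad(\varepsilon'\in\F_2).\]
This graph is connected and has valency $4$. Forgetting the last coordinate gives a cubic quotient, the graph of cube-connected cycles.

For a function $h\colon\F_2^n\to\F_2$, a vector $v\in\F_2^n$ and an integer $s\ge0$, the map
\[[h,v,s]\colon(u,j,\varepsilon)\mapsto\big((u+v)\rho^s,\;j+s,\;\varepsilon+h(u)\big)\]
is an automorphism of $\Gamma$. These maps form a $2$-group, in which
\begin{equation}\label{eq:mult}
[h,v,s][h',v',s']=[h'',\,v+v'\rho^{-s},\,s+s'],\qquad h''(u)=h(u)+h'((u+v)\rho^s).
\end{equation}
We call $[h,v,s]$ a \emph{flip}, with function $h$, if $v=0$ and $n\mid s$. A flip has order at most $2$, and it fixes a vertex unless $h$ is the constant function $1$.

Write functions on $\F_2^n$ as multilinear polynomials in the coordinates $X_j$. When $\deg h\le3$, let $\widehat h$ denote the homogeneous part of degree $3$. Let $T$ be the substitution $X_j\mapsto X_{j-1}$, and define
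\[f_v:=\sum_{j\in\Z_n}v_jX_jX_{j+1}X_{j+3},\qquad g_s:=\sum_{i=0}^{s-1}T^i(X_0X_1X_4).\]
Then $T^sf_v=f_{v\rho^{-s}}$ and $g_{s+s'}=g_s+T^sg_{s'}$. Moreover,
\[g_n=\sum_{j\in\Z_n}X_jX_{j+1}X_{j+4}\ne0\qquad\text{and}\qquad g_{s+n}=g_s+g_n.\]
Set
\[G:=\{[h,v,s]\mid \deg h\le3,\ \widehat h=f_v+g_s\}.\]
If $h$ and $h'$ in~\eqref{eq:mult} have degree at most $3$, then so does $h''$, and $\widehat{h''}=\widehat h+T^s\widehat{h'}$. Hence $G$ is closed under multiplication, and so is a $2$-group. It is vertex-transitive, because $v$, $s$ and the constant term of $h$ are arbitrary.

\begin{lem}\label{lem:flip}
If $g\in G$ is not a flip and $g^2$ is a flip, then the function of $g^2$ is not constant.
\end{lem}
\begin{proof}
Write $g=[h,v,s]$ with $\widehat h=f_v+g_s$, and let $k$ be the function of $g^2$. By~\eqref{eq:mult}, we have $n\mid 2s$ and $v+v\rho^{-s}=0$.

Assume $s\equiv n/2\pmod n$. Then $2s\equiv n\pmod{2n}$, so $\widehat k=g_{2s}=g_n\ne0$.

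Assume $n\mid s$. Then $v\ne0$, $k(u)=h(u)+h(u+v)$, and $\widehat h$ is $f_v$ or $f_v+g_n$. Choose $j$ with $v_j=1$. The terms of $h$ of degree at most $2$ contribute nothing of degree $2$ to $k$. A monomial $X_pX_qX_r$ of $h$ contributes
\[v_pX_qX_r+v_qX_pX_r+v_rX_pX_q\]
in degree $2$. Since $n\ge8$, no two elements of $\{0,1,4\}$ differ by $2$ modulo $n$, and the only such pair in $\{0,1,3\}$ is $\{1,3\}$. Thus the only monomial of $\widehat h$ divisible by $X_{j+1}X_{j+3}$ is $X_jX_{j+1}X_{j+3}$. The coefficient of $X_{j+1}X_{j+3}$ in $k$ is therefore $v_j=1$.
\end{proof}

The identity is a flip with constant function, so Lemma~\ref{lem:flip} shows that every involution of $G$ is a flip. Now let $g\in G$ have order $4$. Then $g^2$ is a flip and $g$ is not. By the lemma, $g^2$ fixes a vertex, so $g$ is not semiregular. Hence $\so(G)\le2$. Letting $n$ grow gives $\mu(4)=2$, which completes the proof of Theorem~\ref{thm:2}.

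\section{Proof of Theorem~\ref{thm:3}}

\subsection{$d$ is prime}
A transitive group of prime degree is primitive. Thus Lemma~\ref{lem:RBP} applies to every arc-transitive pair of valency $d$, and $\nu(d)=\infty$.

\subsection{$d$ is composite}\label{sec:composite}
Write $d=pr$ with $p$ prime and $r\ge2$. Choose $q\in\{3,5\}\setminus\{p\}$, and let $k\ge2$. Let $M:=\Z_{p^k}^{\,r}$ and
\[X:=M\rtimes(\langle c\rangle\times\langle\iota\rangle),\]
where $c$ has order $r$ and shifts the coordinates, and $\iota$ has order $2$ and inverts $M$. Let $E$ consist of the elements of $M$ of order dividing $p$, and let $E_0$ consist of those with first coordinate zero. Put $H:=E\langle c\rangle$ and $t:=(1,0,\ldots,0)\iota$. Then $t$ is an involution normalizing $E_0$, and $|H:E_0|=d$.

Let $V$ be the right regular module $\F_qX$, and let $v:=\sum_{e\in E_0}(e-et)\in V$. The element $t$ sends $v$ to $-v$. As $q$ is odd, the stabilizer of $v$ in $X$ is exactly $E_0$. In $V\rtimes X$, the element $a:=tv$ is therefore an involution, and
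\[H\cap H^a=H\cap H^t\cap\mathbf C_X(v)=E_0.\]
Set $G:=\langle H,a\rangle$. The core of $H$ in $G$ is a $c$-invariant subgroup of $E_0$, so it is trivial. Hence $G$ is arc-transitive on the connected graph $\mathrm{Cos}(G,H,HaH)$ of valency $d$. The image of $G$ in $X$ contains $tt^c$, which has order $p^k$. Since $|H|$ does not depend on $k$, the number of vertices tends to infinity with $k$.

Let $g\in G$ be semiregular. Then $g^{2r}$ lies in $VM$, a group of exponent dividing $qp^k$. So $g^{2rq}$ is a $p$-element of $VM$. If it is not the identity, then one of its powers has order $p$ and lies in $G\cap VE=(G\cap V)E$. By Sylow's theorem this power is $G$-conjugate into $E\le H$, so it fixes a vertex, a contradiction. Therefore $\so(G)\le 2rq\le5d$.

\subsection{$d=4$: the lower bound}
Let $G$ be arc-transitive on a connected graph $\Gamma$ of valency $4$, and suppose that $\so(G)\le2$. If the local group is $\mathrm{Alt}(4)$ or $\mathrm{Sym}(4)$, then Lemma~\ref{lem:RBP} bounds $|V\Gamma|$.

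Otherwise the local group is a $2$-group, and so is $G_\alpha$. Elements of odd order are then semiregular, so $G$ is a $2$-group. By Lemma~\ref{lem:order4}, some abelian normal subgroup of $G$ is not semiregular. Hence $\Gamma\cong\mathrm C(r,s)$. Lemma~\ref{lem:PX} gives $r\le4$, and so $|V\Gamma|\le32$. Thus $\nu(4)\ge3$.

\subsection{$d=4$: the upper bound}\label{sec:upper}
The following graphs are in the spirit of the cubic examples in~\cite{Sp}. Let $r\ge4$ be a power of $2$, and let $\zeta$ generate $\F_9^*$. Let $V:=\F_9^r$, with basis $e_0,\ldots,e_{r-1}$, and define $e_j$ for all $j\in\Z$ by $e_{j+r}=\zeta e_j$. Since $\zeta^4=-1$, the $\F_3$-span $\langle e_j\rangle$ depends only on $j$ modulo $4r$. The four subspaces $\langle e_{j+kr}\rangle$, for $k\in\Z_4$, are all the $1$-dimensional subspaces of the $\F_3$-plane $\F_9e_j$.

Define $\Gamma$ on $\Z_{4r}\times V$ by
\[(j,w)\sim(j+1,w\pm e_j).\]
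We say that these edges have \emph{label} $j$. For each coset $\Lambda$ of $\langle e_j\rangle$, the set $\{j,j+1\}\times\Lambda$ induces a hexagon, in which $(j,w)$ is opposite to $(j+1,w)$. As the $e_j$ span $V$ over $\F_3$, it follows that $\Gamma$ is connected.

The translations by $V$ are automorphisms of $\Gamma$, and so are the elements of the diagonal group $E:=\{\pm1\}^r$. Let $R$ be the $\F_9$-linear map with $e_jR=e_{j+1}$. Let $J$ be the $\F_3$-linear map with $(\lambda e_i)J=\lambda^3e_{-1-i}$ for $\lambda\in\F_9$ and $0\le i<r$. Since $\zeta^3=-\zeta^{-1}$, we have $\langle e_j\rangle J=\langle e_{-1-j}\rangle$ for every $j$. Hence
\[(j,w)\mapsto(j+1,wR)\qquad\text{and}\qquad(j,w)\mapsto(-j,wJ)\]
are automorphisms. Let $S$ be the group generated by these two maps and $E$. Then $V\rtimes S$ is arc-transitive on $\Gamma$.

\begin{lem}\label{lem:aut}
We have $\Aut(\Gamma)=V\rtimes S$, and $S$ is a $2$-group.
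\end{lem}
\begin{proof}
We first show that the hexagons above are the only $6$-cycles. A $6$-cycle cannot wind around $\Z_{4r}$. So its labels form an interval of at most three consecutive values, each used an even number of times. Suppose that more than one label occurs. Then a label $j$ at an end of the interval is used exactly twice, on consecutive edges. These two edges change $w$ by $\pm2e_j\ne0$. Any three consecutive $e_i$ are linearly independent, so the walk cannot close, a contradiction.

Let $g\in\Aut(\Gamma)$. It preserves the relation of being opposite in a hexagon, so it permutes the cycles $\Z_{4r}\times\{w\}$ defined by this relation. Thus
\[(j,w)^g=(j\pi_w,w\varphi),\]
where $\varphi$ is a permutation of $V$ and each $\pi_w$ is a symmetry of the cycle $\Z_{4r}$. Vertices at distance $2$ in a hexagon have the same first coordinate. Hence $\pi_w$ and $\pi_{w+e_j}$ agree on $j$ and $j+1$, and so they are equal. Therefore $\pi_w$ is independent of $w$.

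After multiplying $g$ by an element of $V\rtimes S$, we may assume that $\pi_w=1$ and $0\varphi=0$. Now $\varphi$ maps each coset of $\langle e_j\rangle$ to a coset of $\langle e_j\rangle$, for every $j$. Changing one $\F_9$-coordinate of $w$ therefore changes only that coordinate of $w\varphi$. So $\varphi$ acts coordinatewise. On each coordinate it is a permutation of the affine plane over $\F_3$ that fixes $0$ and sends every line to a parallel line. Such a map is $\pm1$, and thus $g\in E$.

This proves the first claim. It also shows that $E$ is the kernel of $S$ on $\Z_{4r}$, so $S/E$ is dihedral of order $8r$.
\end{proof}

We claim that every involution $t\in\Aut(\Gamma)$ fixes a vertex. By Sylow's theorem we may assume that $t\in S$. Write $(j,w)^t=(j\pi,w\varphi)$, where $\varphi$ is $\F_3$-linear and $\varphi^2=1$. If $\pi$ fixes some $j$, then $t$ fixes $(j,0)$. Otherwise there are two possibilities.
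\begin{itemize}
\item The map $\pi$ is the half-turn. Then $\varphi$ sends $\langle e_{kr}\rangle$ to $\langle e_{(k+2)r}\rangle$ for each $k\in\Z_4$.
\item The map $\pi$ is a reflection reversing an edge $\{c,c+1\}$. Then $t$ sends label $j$ to label $2c-j$. With $j_0:=c+r/2$, it follows that $\varphi$ sends $\langle e_{j_0+kr}\rangle$ to $\langle e_{j_0-(k+1)r}\rangle$ for each $k\in\Z_4$.
\end{itemize}
In both cases $\varphi$ preserves an $\F_3$-plane but none of its four $1$-dimensional subspaces. This is impossible, because $\varphi^2=1$ makes $\varphi$ diagonalizable on that plane. The claim follows.

Every semiregular automorphism of $\Gamma$ therefore has odd order, and lies in $V$ by Lemma~\ref{lem:aut}. Hence $\so(\Aut(\Gamma))=3$. Letting $r$ grow gives $\nu(4)=3$, which completes the proof of Theorem~\ref{thm:3}.

\end{document}
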